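\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\KL}{\mathcal{KL}}

\title{Lyapunov functions for interconnected iISS systems:\\
a short proof of the small-gain theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the small-gain theorem of Mironchenko and Ito for two integral input-to-state stable (iISS) systems on Banach spaces, including the explicit formula for the Lyapunov function. After weighting, the two coupling terms become the same product, and the small-gain condition bounds this product by a fraction of the larger dissipation term. The effect of the coupling is then determined by the maximum of $q^p(1-q)$. The argument also enlarges the range of admissible exponents in the Lyapunov function. Two examples show that this range is optimal up to its boundary, and that one index in the original formula needs correction.
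\end{abstract}

\section{Introduction}

Small-gain theorems deduce stability of a feedback loop from estimates for its components. For input-to-state stable (ISS) components they go back to \cite{JTP94}, and in Lyapunov form to \cite{JMW96}. Systems with saturation or bilinear terms often have only the weaker property of integral input-to-state stability (iISS) \cite{Son98,ASW00}. For these, the usual maximum of rescaled Lyapunov functions does not suffice \cite{IDW12}. Small-gain theorems allowing such components were obtained in \cite{Ito06,AnA07,ItJ09}. Lyapunov functions in the form of a sum were constructed in \cite{Ito06,ItJ09,IJDR13,Ito13}, and Ito and Kellett \cite{ItK16} later simplified the construction using the Legendre--Fenchel transform.

Mironchenko and Ito \cite[Section 6]{MiI15} extended the iISS small-gain theorem to equations
\begin{equation}\label{eq:sys}
\dot x(t)=Ax(t)+f(x(t),u(t)),\qquad x(t)\in X,\quad u(t)\in U,
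\end{equation}
on Banach spaces. This is the main result of their paper, whose other theorems serve to check its hypotheses for parabolic equations. Their proof refers to \cite{ItJ09,IJDR13} for the central estimate and to \cite{MiI16} for the passage to trajectories. The theorem is restated in \cite[Theorem 6.9]{MiP20} and \cite[Theorem 7.3.1]{Mir23}.

The difficulty lies in the two coupling terms in the derivative of the Lyapunov function, each of which depends on both states. The earlier proofs for such sums that we know of proceed, in outline, in three stages. Each coupling term is first split into a function of $x_1$ plus a function of $x_2$, by a Young-type inequality or a case distinction with a free parameter. The resulting functions are then compared with the decay rates, using the small-gain condition once for each subsystem. Finally, the parameters are tuned.

This paper avoids all three stages by leaving the coupling terms unsplit. Without inputs, the subsystems satisfy
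\[
\dot V_1\le -a_1+b_2,\qquad \dot V_2\le -a_2+b_1,
\]
where $a_i$ and $b_i$ are functions of $V_i$. The small-gain condition with margin $c>1$ gives, at every state, $cb_2\le a_1$ or $cb_1\le a_2$. In either case
\begin{equation}\label{eq:key}
c\,b_1b_2\le\max\{a_1b_1,\;a_2b_2\}.
\end{equation}
This inequality between four numbers is all that we need from the small-gain condition. It leads to the dissipation estimate in two lines, whether or not the decay rates are bounded.

The Lyapunov function itself is due to Ito and his coauthors \cite{IJDR13,Ito13,MiI15}. The alternative preceding \eqref{eq:key} is the familiar form $\Gamma(s)\not\ge s$ of the small-gain condition \cite{DRW10}. External inputs are treated by the case distinction of Sontag and Teel \cite{SoT95}, and the trajectory estimate is a variant of the comparison argument in \cite{ASW00}. Our contribution is the use of \eqref{eq:key}, which we have not seen elsewhere, and the range of exponents that it yields. Apart from calculus, the only result used without proof is the standard local existence theorem for \eqref{eq:sys}.

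Section~\ref{sec:problem} fixes the setting. The theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:ex} contains the two examples, and Section~\ref{sec:conc} concludes. The passage from Lyapunov functions to trajectories is proved in the Appendix.

\subsection*{Notation}

Let $\R_+=[0,\infty)$ and $0^0=1$. The class $\PD$ consists of the continuous functions $\R_+\to\R_+$ that vanish exactly at $0$. Its strictly increasing members form $\K$, and the unbounded members of $\K$ form $\Kinf$. A continuous $\beta:\R_+^2\to\R_+$ is in $\KL$ if $\beta(\cdot,t)\in\K$ for all $t$ and $\beta(r,\cdot)$ decreases strictly to $0$ for all $r>0$.

We extend $\omega\in\K$ to $[0,\infty]$ by $\omega(\infty)=\sup\omega$, and put
\[
\omega^\ominus(s)=\sup\{v\in\R_+:\omega(v)\le s\},\qquad s\in[0,\infty].
\]
This function is nondecreasing, and continuity of $\omega$ gives, for $v\in\R_+$,
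\begin{equation}\label{eq:inv}
\omega(v)<s\quad\Longrightarrow\quad v<\omega^\ominus(s).
\end{equation}
The upper right Dini derivative is $D^+z(t)=\limsup_{h\downarrow0}(z(t+h)-z(t))/h$.

\section{Problem formulation}\label{sec:problem}

In \eqref{eq:sys}, $X$ and $U$ are Banach spaces, $A$ generates a $C_0$-semigroup $T$ on $X$, and $f(0,0)=0$. Inputs are continuous functions $u:\R_+\to U$. Solutions are continuous functions satisfying
\[
x(t)=T(t)x(0)+\int_0^tT(t-s)f(x(s),u(s))\,ds .
\]
We keep the standing assumption of \cite{MiI15}.

\begin{assumption}\label{ass}
On each bounded subset of $X$, the maps $f(\cdot,v)$, $v\in U$, have a common Lipschitz constant. For each $x\in X$, the map $f(x,\cdot)$ is continuous.
\end{assumption}

Under this assumption, every initial state and input determine a unique maximal solution on an interval $[0,t_{\max})$, and this solution is unbounded if $t_{\max}<\infty$ \cite[Chapter 6, Theorem 1.4]{Paz83}.

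\begin{definition}
System \eqref{eq:sys} is \emph{iISS} if all solutions exist on $\R_+$ and, for some $\chi\in\Kinf$, $\mu\in\K$ and $\beta\in\KL$, they all satisfy
\[
\chi(\|x(t)\|_X)\le\beta(\|x(0)\|_X,t)+\int_0^t\mu(\|u(s)\|_U)\,ds,\qquad t\ge0 .
\]
It is \emph{ISS} if all solutions exist on $\R_+$ and, for some $\mu\in\K$ and $\beta\in\KL$, all solutions with $\|u\|_\infty:=\sup_{s\ge0}\|u(s)\|_U<\infty$ satisfy
\[
\|x(t)\|_X\le\beta(\|x(0)\|_X,t)+\mu(\|u\|_\infty),\qquad t\ge0 .
\]
\end{definition}

\begin{definition}\label{def:lf}
A continuous $V:X\to\R_+$ is an \emph{iISS Lyapunov function} if there are $\psi_1,\psi_2\in\Kinf$, $\alpha\in\PD$ and $\sigma\in\K$ such that
\begin{align}
\psi_1(\|x\|_X)&\le V(x)\le\psi_2(\|x\|_X),\label{eq:bounds}\\
\dot V(x)&\le-\alpha(\|x\|_X)+\sigma(\|u(0)\|_U)\label{eq:diss}
\end{align}
for all states $x$ and inputs $u$. Here $\dot V(x)$ is the Dini derivative at $t=0$ of $V$ along the solution starting from $x$ with input $u$. If moreover $\liminf_{s\to\infty}\alpha(s)\ge\sup\sigma$, in particular if $\alpha\in\Kinf$, then $V$ is an \emph{ISS Lyapunov function}.
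\end{definition}

We need the following special case of \cite[Proposition 1]{MiI16}. A direct proof is given in the Appendix.

\begin{proposition}\label{prop:lyap}
If \eqref{eq:sys} has an iISS Lyapunov function with $\alpha\in\K$, then it is iISS. If $\alpha\in\Kinf$, then it is also ISS.
\end{proposition}

\section{Interconnections of iISS systems}\label{sec:main}

Let \eqref{eq:sys} have the form
\begin{equation}\label{eq:inter}
\dot x_i=A_ix_i+f_i(x_1,x_2,u),\qquad x_i(t)\in X_i,\quad i=1,2,
\end{equation}
where $A_i$ generates a $C_0$-semigroup on $X_i$ and $X=X_1\times X_2$ has the norm $\|x_1\|_{X_1}+\|x_2\|_{X_2}$. Suppose that continuous functions $V_i:X_i\to\R_+$ satisfy, for all states and inputs,
\begin{align}
\psi_{i1}(\|x_i\|_{X_i})&\le V_i(x_i)\le\psi_{i2}(\|x_i\|_{X_i}),\label{eq:boundsi}\\
\dot V_i(x_i)&\le-\alpha_i(\|x_i\|_{X_i})+\sigma_i(\|x_{3-i}\|_{X_{3-i}})+\kappa_i(\|u(0)\|_U),\label{eq:dissi}
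\end{align}
with $\psi_{i1},\psi_{i2}\in\Kinf$, $\alpha_i,\sigma_i\in\K$ and $\kappa_i\in\K\cup\{0\}$. (For $\alpha_i\in\PD$, see Remark~\ref{rem:pd}.) In \eqref{eq:dissi}, the other state is regarded as an arbitrary continuous input with initial value $x_{3-i}$. In particular, \eqref{eq:dissi} holds along solutions of \eqref{eq:inter}.

For $p\ge0$ put
\[
m_p:=\max_{q\ge0}\,q^p(1-q)=\frac{p^p}{(p+1)^{p+1}}\le\frac1{p+1}.
\]

\begin{theorem}\label{thm:main}
Assume that for $i=1,2$
\begin{equation}\label{eq:input}
\lim_{s\to\infty}\alpha_i(s)=\infty\quad\text{or}\quad
\lim_{s\to\infty}\sigma_{3-i}(s)\kappa_i(1)<\infty,
\end{equation}
and that for some $c>1$ and all $s\in\R_+$
\begin{equation}\label{eq:sg}
\psi_{11}^{-1}\circ\psi_{12}\circ\alpha_1^\ominus\circ c\sigma_1\circ
\psi_{21}^{-1}\circ\psi_{22}\circ\alpha_2^\ominus\circ c\sigma_2(s)\le s .
\end{equation}
Then \eqref{eq:inter} is iISS. For every $p\ge0$ with
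\begin{equation}\label{eq:p}
\delta:=c^p(c-1)-m_p>0,
\end{equation}
and hence for all large $p$, an iISS Lyapunov function is given by
\begin{equation}\label{eq:V}
V(x)=\sum_{i=1}^2\int_0^{V_i(x_i)}\lambda_i(s)\,ds,\qquad
\lambda_i(s)=\bigl[\alpha_i(\psi_{i2}^{-1}(s))\bigr]^p\bigl[\sigma_{3-i}(\psi_{i1}^{-1}(s))\bigr]^{p+1}.
\end{equation}
If $\alpha_1,\alpha_2\in\Kinf$, then $V$ is an ISS Lyapunov function and \eqref{eq:inter} is ISS.
\end{theorem}

\begin{proof}
Define the class $\K$ functions
\[
a_i=\alpha_i\circ\psi_{i2}^{-1},\qquad b_i=\sigma_{3-i}\circ\psi_{i1}^{-1},\qquad P_i=a_ib_i .
\]
Then $\lambda_i=P_i^pb_i\in\K$, and $\Lambda_i(v):=\int_0^v\lambda_i(s)\,ds$ is of class $\Kinf$. Fix a state $x$ and an input $u$. When arguments are omitted, $a_i,b_i,P_i,\lambda_i$ are evaluated at $v_i=V_i(x_i)$, and $\kappa_i$ at $w=\|u(0)\|_U$.

By \eqref{eq:boundsi} and \eqref{eq:dissi}, $\dot V_i\le-a_i+b_{3-i}+\kappa_i$. By the mean value theorem, a difference quotient of $\Lambda_i(V_i)$ along the solution is that of $V_i$ times a nonnegative factor tending to $\lambda_i$. Therefore
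\begin{equation}\label{eq:dV}
\dot V\le\sum_{i=1}^2P_i^p\,(b_1b_2-P_i)+\sum_{i=1}^2\lambda_i\kappa_i .
\end{equation}

\emph{The coupling.} Suppose that both $a_2<cb_1$ and $a_1<cb_2$. With $s=\psi_{11}^{-1}(v_1)$, property \eqref{eq:inv} gives
\[
v_2<\psi_{22}\circ\alpha_2^\ominus\circ c\sigma_2(s),\qquad
s<\psi_{11}^{-1}\circ\psi_{12}\circ\alpha_1^\ominus\circ c\sigma_1\circ\psi_{21}^{-1}(v_2),
\]
which together contradict \eqref{eq:sg}. Thus $cb_1\le a_2$ or $cb_2\le a_1$. Multiplying by $b_2$ or by $b_1$, respectively, we obtain \eqref{eq:key}, that is,
\[
b_1b_2\le N:=\tfrac1c\max\{P_1,P_2\}.
\]
One of the numbers $P_i$ equals $cN$, and the other equals $qN$ for some $q\ge0$. Hence
\begin{equation}\label{eq:core}
\sum_{i=1}^2P_i^p(b_1b_2-P_i)\le\sum_{i=1}^2P_i^p(N-P_i)
=\bigl(c^p(1-c)+q^p(1-q)\bigr)N^{p+1}\le-\delta N^{p+1}.
\end{equation}

\emph{The input.} If $\kappa_i$ is the zero function, put $h_i=0$. Otherwise there is a continuous nondecreasing $h_i:\R_+\to\R_+$ with $\lambda_i\le h_i\circ a_i$. Indeed, take $h_i=\lambda_i\circ a_i^{-1}$ if $\alpha_i$ is unbounded. If $\alpha_i$ is bounded, take $h_i(s)=s^p(\sup\sigma_{3-i})^{p+1}$, which is finite by \eqref{eq:input}.

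Let $\varepsilon=\delta/(4c^{p+1})$. Considering the cases $\kappa_i\le\varepsilon a_i$ and $a_i<\kappa_i/\varepsilon$, we get
\[
\lambda_i\kappa_i\le\varepsilon\lambda_ia_i+\kappa_ih_i(\kappa_i/\varepsilon).
\]
Since $\lambda_ia_i=P_i^{p+1}\le(cN)^{p+1}$, it follows from \eqref{eq:dV} and \eqref{eq:core} that
\begin{equation}\label{eq:final}
\dot V\le-\frac\delta2N^{p+1}+\gamma(w),\qquad
\gamma(w):=\sum_{i=1}^2\kappa_i(w)\,h_i\bigl(\kappa_i(w)/\varepsilon\bigr).
\end{equation}
The function $\gamma$ is continuous and nondecreasing, and $\gamma(0)=0$.

\emph{The comparison functions.} At least one component of $x$ has norm at least $\|x\|_X/2$. So \eqref{eq:boundsi} and \eqref{eq:final} give \eqref{eq:bounds} and \eqref{eq:diss} with
\begin{align*}
\psi_1(r)&=\min_i\Lambda_i(\psi_{i1}(r/2)),&
\psi_2(r)&=\sum_i\Lambda_i(\psi_{i2}(r)),\\
\alpha(r)&=\frac\delta2\Bigl(\frac1c\min_iP_i(\psi_{i1}(r/2))\Bigr)^{p+1},&
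\sigma(r)&=\gamma(r)+r .
\end{align*}
Here $\psi_1,\psi_2\in\Kinf$ and $\alpha,\sigma\in\K$. If $\alpha_1,\alpha_2\in\Kinf$, then $P_1$, $P_2$ and $\alpha$ are in $\Kinf$. The stability claims now follow from Proposition~\ref{prop:lyap}.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:main} covers every exponent allowed in \cite{MiI15}, where $p$ is denoted by $\psi$. The requirement there is $p=0$ if $c>2$, and otherwise
\begin{equation}\label{eq:old}
p^{-p/(p+1)}<\frac c{p+1}\le1 .
\end{equation}
In the first case $\delta=c-2>0$. In the second, \eqref{eq:old} forces $p>1$, so $c>(p+1)/p$ and $c^p(c-1)>1/p>m_p$. The new range can be much larger: for $c=5/4$, condition \eqref{eq:p} admits $p=1$, while \eqref{eq:old} requires $p>16$.

In the second factor of $\lambda_i$, the arXiv version of \cite{MiI15} prints $\psi_{3-i\,1}^{-1}$ in place of $\psi_{i1}^{-1}$. This is a misprint. The gains in the first display of the proof there are our $b_i$, and Section~\ref{ex:index} shows that the printed formula can fail.
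\end{remark}

\begin{remark}\label{rem:pd}
The standing hypotheses in \cite[Section 6]{MiI15} say $\alpha_i\in\PD$, but $\alpha_i^\ominus$ is defined there only for $\alpha_i\in\K$, which is also the class used in \cite{MiP20,Mir23}. If the formula for $\alpha_i^\ominus$ is applied to $\alpha_i\in\PD$, the stability claims remain true, by the following reduction.

First, $\liminf_{v\to\infty}\alpha_i(v)>0$ for both $i$. Otherwise $\alpha_i^\ominus=\infty$ on $(0,\infty]$, and the left side of \eqref{eq:sg} is a constant in $(0,\infty]$ for $s>0$, which is impossible. Now choose a continuous strictly increasing $\theta:\R_+\to(c^{-1/2},1)$ and set
\[
\tilde\alpha_i(r)=\theta(r)\inf_{v\ge r}\alpha_i(v).
\]
Then $\tilde\alpha_i\in\K$, $\tilde\alpha_i\le\alpha_i$, and $\tilde\alpha_i$ tends to infinity if $\alpha_i$ does. If $r>0$ and $\tilde\alpha_i(r)\le\sqrt c\,s$, then $\alpha_i(v)<cs$ for some $v\ge r$. Hence $\tilde\alpha_i^\ominus(\sqrt c\,s)\le\alpha_i^\ominus(cs)$, and Theorem~\ref{thm:main} applies with $\tilde\alpha_i$ and $\sqrt c$ in place of $\alpha_i$ and $c$.
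\end{remark}

\section{Examples}\label{sec:ex}

The two examples concern the statement of Theorem~\ref{thm:main} and play no part in its proof. In both, $X_1=X_2=\R$ and there is no external input.

\subsection{Example 1: the range of exponents}

Fix $c>1$ and $p\ge0$ with $c^p(c-1)<m_p$, and choose $q\in(0,1)$ such that $q^p(1-q)>c^p(c-1)$. For odd $n$, consider
\[
\dot x_1=-cx_1+x_2,\qquad \dot x_2=-cx_2^n+x_1^n .
\]
Take $V_i=|x_i|$, $\psi_{i1}=\psi_{i2}=\mathrm{id}$, $\sigma_1(s)=s$, $\sigma_2(s)=s^n$ and $\alpha_i=c\sigma_i$. Then \eqref{eq:sg} holds with equality, and so does \eqref{eq:dV} when $x_1,x_2>0$. At $x=(1,(q/c)^{1/n})$ we have $P_1=c$, while $P_2\to q$ and $b_1b_2\to1$ as $n\to\infty$. Consequently
\[
\dot V(x)\to c^p(1-c)+q^p(1-q)>0,
\]
and \eqref{eq:V} is not a Lyapunov function for large $n$. Thus \eqref{eq:p} cannot be relaxed to include any pair $(c,p)$ with $\delta<0$.

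\subsection{Example 2: the index in the weights}\label{ex:index}

Consider
\[
\dot x_1=-x_1+\tfrac13x_2,\qquad \dot x_2=-x_2+\tfrac13x_1,
\]
with $V_1=|x_1|$, $V_2=6|x_2|$, $\psi_{11}=\psi_{12}=\mathrm{id}$ and $\psi_{21}=\psi_{22}=6\,\mathrm{id}$. We may take $\alpha_1(s)=s$, $\sigma_1(s)=s/3$, $\alpha_2(s)=6s$ and $\sigma_2(s)=2s$. Then \eqref{eq:sg} holds with $c=3$, so $p=0$ is admissible.

Formula \eqref{eq:V} gives the Lyapunov function $x_1^2+x_2^2$. With $\psi_{3-i\,1}^{-1}$ in place of $\psi_{i1}^{-1}$, it would give $x_1^2/6+6x_2^2$, whose derivative at $(6,1)$ is $-34/3+12>0$.

\section{Conclusion}\label{sec:conc}

We derived the iISS small-gain theorem, with its ISS case and its explicit Lyapunov function, from the product inequality \eqref{eq:key}. The small-gain condition is used once, and the coupling is estimated without auxiliary parameters. This estimate also identifies the admissible exponents, apart from the boundary case $c^p(c-1)=m_p$.

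\section*{Appendix}

We use the mean value inequality for Dini derivatives: if $z$ is continuous on $[t_0,t_1]$ and $D^+z\le d$ on $(t_0,t_1)$, then $z(t_1)-z(t_0)\le d\,(t_1-t_0)$.

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Put $\rho=\frac12\alpha\circ\psi_2^{-1}\in\K$. For $r,t\ge0$, let $B(r,t)$ be the unique root $\zeta\ge0$ of $\zeta+t\rho(\zeta)=r$. This root is continuous in $(r,t)$, vanishes at $r=0$, increases strictly in $r$, and decreases strictly in $t$ when $r>0$. Also $\rho(B(r,t))\le r/t$ for $t>0$. Thus $B\in\KL$.

Let $z$ be continuous on $[0,t]$, with $z(0)\le r$ and $D^+z\le-\rho(z)$ wherever $z>0$. We claim that
\[
z(t)\le B(r,t).\tag{A.1}
\]
We may assume $z(t)>0$. Since $z$ is nonincreasing on every interval on which it is positive, $z\ge z(t)$ on all of $[0,t]$. Hence $D^+z\le-\rho(z(t))$ on $(0,t)$. This gives $z(t)+t\rho(z(t))\le r$, which is (A.1).

Along a maximal solution, $y(t)=V(x(t))$ satisfies
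\[
D^+y(t)\le-2\rho(y(t))+\sigma(\|u(t)\|_U),\qquad y(0)\le r:=\psi_2(\|x(0)\|_X).
\]
The function $z(t)=y(t)-\int_0^t\sigma(\|u(s)\|_U)\,ds$ satisfies $z\le y$ and $D^+z\le-\rho(y)$. So (A.1) applies and yields
\[
\psi_1(\|x(t)\|_X)\le y(t)\le B(r,t)+\int_0^t\sigma(\|u(s)\|_U)\,ds,\qquad t<t_{\max}.
\]
The solution is therefore bounded on bounded time intervals. Hence $t_{\max}=\infty$ and the system is iISS.

If $\alpha\in\Kinf$ and $u$ is bounded, put $\ell=\rho^{-1}(\sigma(\|u\|_\infty))$ and $z=y-\ell$. Wherever $z>0$ we have $\sigma(\|u\|_\infty)\le\rho(y)$, and so $D^+z\le-\rho(y)\le-\rho(z)$. By (A.1), $y(t)\le B(r,t)+\ell$. Therefore
\[
\|x(t)\|_X\le\psi_1^{-1}\bigl(2B(\psi_2(\|x(0)\|_X),t)\bigr)
+\psi_1^{-1}\bigl(2\rho^{-1}(\sigma(\|u\|_\infty))\bigr),
\]
and the system is ISS.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AnA07} D.~Angeli and A.~Astolfi. A tight small-gain theorem for not necessarily ISS systems. \emph{Systems Control Lett.}, 56:87--91, 2007.

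\bibitem{ASW00} D.~Angeli, E.~D. Sontag, and Y.~Wang. A characterization of integral input-to-state stability. \emph{IEEE Trans. Automat. Control}, 45:1082--1097, 2000.

\bibitem{DRW10} S.~Dashkovskiy, B.~S. R\"uffer, and F.~R. Wirth. Small gain theorems for large scale systems and construction of ISS Lyapunov functions. \emph{SIAM J. Control Optim.}, 48:4089--4118, 2010.

\bibitem{Ito06} H.~Ito. State-dependent scaling problems and stability of interconnected iISS and ISS systems. \emph{IEEE Trans. Automat. Control}, 51:1626--1643, 2006.

\bibitem{Ito13} H.~Ito. Utility of iISS in composing Lyapunov functions. In \emph{Proc. 9th IFAC Symposium on Nonlinear Control Systems}, 2013.

\bibitem{IDW12} H.~Ito, S.~Dashkovskiy, and F.~Wirth. Capability and limitation of max- and sum-type construction of Lyapunov functions for networks of iISS systems. \emph{Automatica}, 48:1197--1204, 2012.

\bibitem{ItJ09} H.~Ito and Z.-P. Jiang. Necessary and sufficient small gain conditions for integral input-to-state stable systems: a Lyapunov perspective. \emph{IEEE Trans. Automat. Control}, 54:2389--2404, 2009.

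\bibitem{IJDR13} H.~Ito, Z.-P. Jiang, S.~Dashkovskiy, and B.~S. R\"uffer. Robust stability of networks of iISS systems: construction of sum-type Lyapunov functions. \emph{IEEE Trans. Automat. Control}, 58:1192--1207, 2013.

\bibitem{ItK16} H.~Ito and C.~M. Kellett. iISS and ISS dissipation inequalities: preservation and interconnection by scaling. \emph{Math. Control Signals Systems}, 28, 2016. doi:10.1007/s00498-016-0169-2.

\bibitem{JMW96} Z.-P. Jiang, I.~M.~Y. Mareels, and Y.~Wang. A Lyapunov formulation of the nonlinear small-gain theorem for interconnected ISS systems. \emph{Automatica}, 32:1211--1215, 1996.

\bibitem{JTP94} Z.-P. Jiang, A.~R. Teel, and L.~Praly. Small-gain theorem for ISS systems and applications. \emph{Math. Control Signals Systems}, 7:95--120, 1994.

\bibitem{Mir23} A.~Mironchenko. Input-to-state stability of distributed parameter systems. arXiv:2302.00535, 2023.

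\bibitem{MiI15} A.~Mironchenko and H.~Ito. Construction of Lyapunov functions for interconnected parabolic systems: an iISS approach. \emph{SIAM J. Control Optim.}, 53:3364--3382, 2015. Cited according to arXiv:1410.3058.

\bibitem{MiI16} A.~Mironchenko and H.~Ito. Characterizations of integral input-to-state stability for bilinear systems in infinite dimensions. \emph{Math. Control Relat. Fields}, 6:447--466, 2016. arXiv:1406.2458.

\bibitem{MiP20} A.~Mironchenko and C.~Prieur. Input-to-state stability of infinite-dimensional systems: recent results and open questions. \emph{SIAM Rev.}, 62:529--614, 2020. Cited according to arXiv:1910.01714.

\bibitem{Paz83} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, New York, 1983.

\bibitem{Son98} E.~D. Sontag. Comments on integral variants of ISS. \emph{Systems Control Lett.}, 34:93--100, 1998.

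\bibitem{SoT95} E.~D. Sontag and A.~R. Teel. Changing supply functions in input/state stable systems. \emph{IEEE Trans. Automat. Control}, 40:1476--1478, 1995.

\end{thebibliography}

\end{document}
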